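\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sr}{\mathsf r}
\newcommand{\Cov}{\operatorname{Cov}}

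\begin{document}

\title[Marginally relevant systems at and beyond criticality]{Log-normality of marginally relevant disordered systems, at and beyond criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study directed polymers driven by an arbitrary random walk, and the pinning model with exponent $1/2$. We couple the logarithm of the partition function with a Brownian motion with drift $-1/2$, with an explicit error that depends on the walk only through its replica overlap. It follows that the log-normal limit theorem of Caravenna, Sun and Zygouras holds if and only if the overlap is slowly varying. No local limit theorem is needed. Under a mild regularity condition on the overlap, the error vanishes throughout the quasi-critical regime and stays bounded in the critical window, where the variance diverges. For the pinning model we determine the partition function up to a tight factor for every length, hence also in the whole supercritical regime.
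\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A disordered system is called marginal when the Harris criterion does not decide whether weak disorder changes its large-scale behavior. The standard examples of polymer type are the directed polymer in dimension $2+1$, the polymer with Cauchy increments in dimension $1+1$, and the pinning model with exponent $1/2$. In all of them the expected overlap $R_N$ of two independent paths of length $N$ diverges as a slowly varying function. This paper is about the following question: \emph{what is the law of the partition function when weak disorder reaches or exceeds its critical strength, and which features of the pure model does the answer depend on?}

Caravenna, Sun and Zygouras \cite[Theorem 2.8]{CSZ17} treated the three examples together, assuming a local limit theorem for each. At inverse temperature $\beta_N=\hat\beta/\sqrt{R_N}$, they proved that the normalized partition function satisfies
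\begin{equation}\label{eq:csz}
Z_N\xrightarrow{\ d\ }
\begin{cases}
\exp\big(W(v)-\tfrac v2\big),\quad v=\log\frac1{1-\hat\beta^2},&\text{if }\hat\beta<1,\\
0&\text{if }\hat\beta\ge1,
\end{cases}
\end{equation}
where $W$ is a Brownian motion, and that the second moment converges when $\hat\beta<1$.

Later work has concentrated on the simple random walk on $\Z^2$ and on its critical scaling limit, the Stochastic Heat Flow \cite{CSZ23}. New proofs of \eqref{eq:csz} appeared in \cite{CC22,CD24}. Log-normality was extended in \cite{CSZ25} to averaged partition functions of bounded variance near criticality. Gu and Tsai \cite{GT26} proved a central limit theorem for the logarithm of the Stochastic Heat Flow averaged at scale $\varepsilon$, with variance $\log\log\frac1\varepsilon$ and centering $-\frac{1+o(1)}2\log\log\frac1\varepsilon$. For the simple random walk in a Gaussian environment, their expansion was transferred to the lattice in \cite{KPZ26}, where it is shown among other things that $\bbE\log Z_N=-\frac12\log\log N+O(1)$ in the critical window. That work uses the moment inequalities of Liu and Xie \cite{LX26}, which rest on Gaussian convexity. The order of the free energy and the decay of fractional moments of the same polymer are the subject of \cite{BCT25,BN26,BTZ26}.

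Our results concern general models and disorder with four moments. Let $\sigma^2$ be the variance of the disorder weights, and let $L$ be the length at which $\sigma^2R_L$ reaches $1$.
\begin{itemize}
\item For \emph{every} random walk, $\log Z_N$ can be coupled with $W(v)-v/2$, where $v=-\log(1-\sigma^2R_N)$, with an explicit error. In particular, slow variation of $R_N$ is necessary and sufficient for the theorem of \cite{CSZ17}.
\item If the overlap is mildly regular, the error in $\log Z_N$ is $o(1)$ for all $N\ll L$, although $v$ may diverge. With $v$ frozen at its value in the critical window, the error is $O(1+N/L)$ for $N$ up to any power of $L$.
\item For the pinning model and \emph{all} $N\ge L$, the partition function equals $\sigma\sqrt{L/N}\,e^{W(\log\sigma^{-2})}$ up to a factor with tight logarithm.
\end{itemize}
To our knowledge the law of $\log Z_N$ at criticality was not known for the Cauchy polymer or the pinning model, and we know of no coupling with bounded error even for the simple random walk. One regime is left open: for directed polymers with $N/L$ of order $\sqrt v$ or larger, we obtain a bound but no limit law.

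The main tool is a short fourth moment estimate that uses only the overlap (Proposition~\ref{prop:key}). It takes the place of the operator bounds of \cite{GQT21,CSZ23}. The critical window is crossed by reverse hypercontractivity, which does not require Gaussian disorder.

\section{The models and our results}

\subsection{The models}

Probability and expectation are $\P,\E$ for paths and $\bbP,\bbE$ for the disorder.

\begin{definition}\label{def:models}
The pure model is a random set $\cS\subset\N\times\Z^d$ of one of two kinds.
\begin{itemize}
\item \emph{Directed polymer:} $\cS=\{(n,S_n):n\ge1\}$, where $S$ is any random walk on $\Z^d$, $d\ge1$, started at $0$.
\item \emph{Pinning model:} $d=0$ and $\cS=\{\tau_1,\tau_2,\dots\}$, where $\tau$ is a renewal process started at $0$ such that $\P(n\in\tau)$ is regularly varying with index $-1/2$.
\end{itemize}
The disorder is an i.i.d.\ family $\xi_{n,x}>-1$ with
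\begin{equation}\label{eq:xi}
\bbE\xi=0,\qquad\bbE\xi^2=\sigma^2>0,\qquad\bbE\xi^4\le\kappa\sigma^4 .
\end{equation}
The partition function is $Z_N=\E\big[\prod_{(n,x)\in\cS,\,n\le N}(1+\xi_{n,x})\big]$.
\end{definition}

The constant $\kappa$ is fixed throughout. The setting of \cite{CSZ17} corresponds to $1+\xi=e^{\beta\omega}/\bbE e^{\beta\omega}$, with $\omega$ centered, of unit variance and with exponential moments. Then $\sigma\sim\beta$, and \eqref{eq:xi} holds uniformly for small $\beta$. Our assumption on $\tau$ is the one made there.

We set
\[
q_n(x)=\P((n,x)\in\cS),\qquad u_n=\sum_xq_n(x)^2,\qquad\bar u_n=\sup_{m\ge n}u_m,\qquad R_N=\sum_{n=1}^Nu_n .
\]
For polymers $u_n$ is non-increasing, so $\bar u_n=u_n$. For pinning, $\bar u_n\sim u_n$. For $k\ge0$ let $t_k=2^k-1$ and
\begin{equation}\label{eq:gamma}
r_k=2^k\bar u_{2^k},\qquad a_k=1-\sigma^2R_{t_k},\qquad\gamma_k=\frac{\sigma^2r_k}{a_k},
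\end{equation}
with $\gamma_k=\infty$ if $a_k\le0$. Thus $\gamma_k$ is an effective disorder strength at time scale $2^k$. Finally, put
\[
\Delta_N=\sum_{k:\,2^k\le N}\gamma_k^{3/2},\qquad v_N=\log\frac1{1-\sigma^2R_N}.
\]

\subsection{Results}

\begin{theorem}[Universal log-normal approximation]\label{thm:A}
On an extension of the probability space there is a standard Brownian motion $W$ such that, for every $N$ with $\Delta_N\le c_0$, one has $\sigma^2R_N<1$,
\begin{equation}\label{eq:A}
\bbE\Big[\big|\log Z_N-W(v_N)+\tfrac12v_N\big|\wedge1\Big]\le C\Delta_N^{1/3},
\end{equation}
and $0\le v_N-\log\bbE Z_N^2\le C\Delta_N^{2/3}$. For directed polymers the constants $c_0,C>0$ depend only on $\kappa$, and not on the walk or the dimension. For pinning they also depend on the law of $\tau$.
\end{theorem}

\begin{corollary}[The exact condition for \eqref{eq:csz}]\label{cor}
Assume $R_N\to\infty$. The following are equivalent.
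\begin{enumerate}
\item[(i)] $R_N$ is slowly varying.
\item[(ii)] Whenever $\sigma_N^2R_N\to\hat\beta^2\in(0,\infty)$, the limit \eqref{eq:csz} holds, and $\bbE Z_N^2\to(1-\hat\beta^2)^{-1}$ if $\hat\beta<1$.
\end{enumerate}
\end{corollary}

This covers, for instance, the symmetric walk on $\Z$ with steps $\pm2^j$ of probability $2^{-j-2}$, $j\ge0$. It has $u_n\asymp1/n$ and belongs to no domain of attraction.

To go through the critical point we use a condition that holds whenever $u_n\asymp(\log n)^p/n$ with $p\ge-1$.

\begin{hypothesis}\label{hyp}
$R_N\to\infty$, and $mu_m\asymp nu_n$ uniformly for large $n$ and $n\le m\le n^2$.
\end{hypothesis}

Define the critical length and the frozen variance by
\[
L=\min\{n:\sigma^2R_n\ge1\},\qquad\sr=Lu_L,\qquad\bar v_N=-\log\max\{1-\sigma^2R_N,\ \sigma^2\sr\}.
\]
We write $U=O_\bbP(b)$ if for every $\eta>0$ there is $C$ such that $\bbP(|U|>Cb)\le\eta$ for all small $\sigma$, uniformly over the stated range of $N$.

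\begin{theorem}[Through the critical window]\label{thm:B}
Assume Hypothesis~\ref{hyp} and fix $A\ge1$. As $\sigma\to0$, for $N\le L^A$,
\begin{equation}\label{eq:B}
\log Z_N=W(\bar v_N)-\tfrac12\bar v_N+O_\bbP\Big(1+\frac NL\Big).
\end{equation}
If $N/L\to0$, then $\bar v_N=v_N$ eventually, and the error tends to $0$ in probability.
\end{theorem}

In particular $(\log Z_N+\frac12\bar v_N)/\sqrt{\bar v_N}$ is asymptotically standard normal whenever $\bar v_N\to\infty$ and $N/L=o(\sqrt{\bar v_N})$.

\begin{remark}
If $u_n\asymp1/n$, the range $N\le L^A$ contains $\beta_N=\hat\beta/\sqrt{R_N}$ for any given $\hat\beta$, once $A$ is large. In the critical window $N\asymp L$ we get
\[
\log Z_N=W(\log\log N)-\tfrac12\log\log N+O_\bbP(1).
\]
The term $N/L$ in \eqref{eq:B} cannot be improved in general, since $\bbE Z_N^{1/2}\le Ce^{-cN/L}$ for the simple random walk on $\Z^2$ with exponential weights \cite{BCT25,BTZ26}. We do not claim that the exponent $1/3$ in \eqref{eq:A} is optimal.
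\end{remark}

For pinning we can also describe everything beyond the window.

\begin{theorem}[Supercritical pinning]\label{thm:C}
Consider the pinning model with $\P(\tau_1=n)\sim c\,n^{-3/2}$, $c>0$. As $\sigma\to0$, for all $N\ge L$,
\[
\log Z_N=W(\log\sigma^{-2})-\tfrac12\log\sigma^{-2}-\tfrac12\log\frac NL+O_\bbP(1).
\]
\end{theorem}

Thus, for every $\hat\beta>1$, the zero in \eqref{eq:csz} hides Gaussian fluctuations of $\log Z_N$ with variance $\log\log N$.

\section{Heuristics}

This section is not used in the proofs. Since $Z_t$ is a positive martingale, $\log Z_N$ should be close to $W(Q)-Q/2$, where $Q$ is its relative quadratic variation. Times of order $2^k$ should contribute about $\log(a_k/a_{k+1})\approx\gamma_k$ to $Q$, and these terms add up to $v_N$. Decompositions over time scales go back to \cite{CSZ17} and take a product form in \cite{CD24,GT26}. We work with the exact ratios $Z_{t_{k+1}}/Z_{t_k}$.

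To show that $Q$ concentrates we need fourth moments. Hypercontractivity multiplies $\sigma^2$ by a constant, which is too costly near criticality. Instead we resum the repeated collisions of two paths exactly, using a supermartingale, at the price of a factor $1/a_j$ at scale $2^j$. Burkholder's inequality is applied only to what remains, and costs $C\sigma^2r_j$ at that scale. The product of the two factors is $C\gamma_j$, which is small until the critical window is reached.

\section{Proof steps for Theorem~\ref{thm:A}}

Intervals are sets of consecutive integers, and $f(B)=\sum_{n\in B}f(n)$. We write $\|\cdot\|_p$ for the norm of $L^p(\bbP)$, and $|\cdot|$ for a Hilbert norm or a cardinality. Until the end of Section~\ref{sec:A}, constants have the dependence stated in Theorem~\ref{thm:A}.

Let $\cF_t$ be generated by the disorder up to time $t$. For $n>t$ define $h_t(n)\in\ell^2(\Z^d)$ by
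\[
h_t(n,x)=\E\Big[\ind_{(n,x)\in\cS}\prod_{(m,y)\in\cS,\,m\le t}(1+\xi_{m,y})\Big],
\]
and put $X_t(n)=|h_t(n)|^2$ and $I_t=X_{t-1}(t)$. Then $h_0(n)=q_n$ and $X_t(n)\le Z_t^2\in L^2$. The set $\cS$ has at most one site at each time and starts afresh from each of its sites. Hence
\begin{equation}\label{eq:rec}
\begin{aligned}
Z_t-Z_{t-1}&=\sum_y\xi_{t,y}\,h_{t-1}(t,y),\\
h_t(n)-h_{t-1}(n)&=\sum_y\xi_{t,y}\,h_{t-1}(t,y)\,q_{n-t}(\cdot-y),
\end{aligned}
\end{equation}
and therefore
\begin{equation}\label{eq:drift}
\bbE[Z_t^2-Z_{t-1}^2\mid\cF_{t-1}]=\sigma^2I_t,\qquad
\bbE[X_t(n)-X_{t-1}(n)\mid\cF_{t-1}]=\sigma^2I_t\,u_{n-t}.
\end{equation}
Iterating \eqref{eq:rec} gives $\bbE Z_N^2=M_{\sigma^2}(N)$, where
\begin{equation}\label{eq:M}
M_s(N)=\sum_{i\ge0}s^i\sum_{n_1+\dots+n_i\le N}u_{n_1}\cdots u_{n_i}.
\end{equation}

If $V_{m,y}$ are $\cF_{m-1}$-measurable vectors in a Hilbert space, then
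\begin{equation}\label{eq:bdg}
\Big\|\max_t\Big|\sum_{m\le t}\sum_y\xi_{m,y}V_{m,y}\Big|^2\Big\|_2\le C\sigma^2\Big\|\sum_{m,y}|V_{m,y}|^2\Big\|_2 .
\end{equation}
Indeed, let $d_m=\sum_y\xi_{m,y}V_{m,y}$ and $\Sigma_m=\sum_y|V_{m,y}|^2$. Given $\cF_{m-1}$, the variable $|d_m|^2$ has mean $\sigma^2\Sigma_m$ and second moment at most $(3+\kappa)\sigma^4\Sigma_m^2$. So $\|\sum|d_m|^2\|_2\le C\sigma^2\|\sum\Sigma_m\|_2$, and \eqref{eq:bdg} follows from the Burkholder--Davis--Gundy inequality in Hilbert space.

Let $D_k=(t_k,t_{k+1}]=[2^k,2^{k+1})$ and $\theta=50/49$. Define
\begin{gather*}
\zeta_k=\frac{Z_{t_{k+1}}}{Z_{t_k}}-1,\qquad G_k=\big\{|\zeta_j|\le\tfrac1{50}\text{ for all }j<k\big\},\qquad\hat\zeta_k=\ind_{G_k}\zeta_k,\\
\chi_k=\frac{\ind_{G_k}}{Z_{t_k}},\qquad\rho_k=\sigma^2\|\chi_k^2I(D_k)\|_2 ,
\end{gather*}
and $\chi_{-1}=1$. Note that $\chi_k\le\theta\chi_{k-1}$. By \eqref{eq:bdg},
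\begin{equation}\label{eq:zeta}
\Big\|\ind_{G_k}\max_{t\in D_k}\big|Z_t/Z_{t_k}-1\big|\Big\|_4^2\le C\rho_k .
\end{equation}

The proof has four steps.
\begin{itemize}
\item[\bf(K)] Fourth moments can be propagated across one block $D_k$ (Proposition~\ref{prop:key}).
\item[\bf(S1)] At times much larger than $t$, $X_t(n)/Z_t^2$ is close to $u_n$ on average (Lemma~\ref{lem:memory}).
\item[\bf(S2)] By induction on $k$, $\rho_k$ is at most of order $\gamma_k$, after smoothing in $k$ (Lemma~\ref{lem:scales}).
\item[\bf(S3)] The sum $\sum_k\hat\zeta_k^2$ is close to $v_N$ (Lemma~\ref{lem:qv}).
\end{itemize}
Skorokhod's embedding then produces $W$.

\section{Proof of the key step for Theorem~\ref{thm:A}}

\begin{proposition}\label{prop:key}
There is $\gamma_*>0$ with the following property. Suppose that $\gamma:=\max_{j\le k}\gamma_j\le\gamma_*$. Let $s\ge0$ and $s'=s+2^k$, and let $\chi$ be bounded and $\cF_s$-measurable. Assume that $\|\chi^2X_s(B)\|_2\le H|B|^{3/4}$ for all intervals $B\subset(s,s']$. Then
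\begin{equation}\label{eq:keya}
\|\chi^2I((s,s'])\|_2\le CH\,2^{3k/4}/a_k,
\end{equation}
and for every interval $B\subset(s',\infty)$ with $|B|\le2^{k+1}$,
\begin{equation}\label{eq:keyb}
\Big\|\chi^2\sum_{n\in B}|h_{s'}(n)-h_s(n)|^2\Big\|_2\le C\gamma H|B|^{3/4}.
\end{equation}
\end{proposition}

The proof uses only the recursion \eqref{eq:rec} after time $s$, so it applies to other initial data $h_s$ as well. The supermartingale $J_t$ below is a relative of the Green function energy of Carmona and Hu \cite{CH06}, and of the log-energy in \cite{BN26}. Inequality \eqref{eq:garsia} is the classical one of Garsia \cite{G73}.

\begin{proof}
Put $a(\ell)=1-\sigma^2R_{\ell-1}$. This is non-increasing, and $a(2^j)=a_j$. Let
\[
\Lambda=\max_{B\subset(s,s']}\frac{a(|B|)\,\|\chi^2I(B)\|_2}{|B|^{3/4}}<\infty ,
\]
the maximum being over intervals. We bound $\Lambda$ in terms of itself.

\smallskip\noindent\textbf{Step 1.}
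Let $\cM_t(n)=\chi^2|h_t(n)-h_s(n)|^2$. For $0\le i\le k$, let $\cM^{(i)}(n)$ be the maximum of $\cM_t(n)$ over $s\le t\le s'\wedge(n-2^i)$, or $0$ if there is no such $t$. By \eqref{eq:rec} and \eqref{eq:bdg},
\[
\|\cM^{(i)}(n)\|_2\le C\sigma^2\Big\|\chi^2\sum_{m\in(s,s'],\ n-m\ge2^i}I_m\,u_{n-m}\Big\|_2 .
\]
For $i\le j<k$, let group $j$ consist of the $m$ with $n-m\in D_j$. Let group $k$ consist of those with $n-m\ge2^k$. Group $j$ is an interval of length at most $2^j$, on which $\sigma^2u_{n-m}\le2^{-j}\gamma_ja_j$. It contributes at most $C2^{-j}\gamma_ja_j\cdot\Lambda2^{3j/4}/a_j$. Summing over $j$,
\begin{equation}\label{eq:Mi}
\|\cM^{(i)}(n)\|_2\le C\gamma\Lambda\,2^{-i/4}.
\end{equation}

\smallskip\noindent\textbf{Step 2.}
Fix $B=(s_0,s_1]\subset(s,s']$ of length $\ell$, and let $J_t=X_t((t,s_1])$. By \eqref{eq:drift}, for $t\in B$,
\[
\bbE[J_t-J_{t-1}\mid\cF_{t-1}]=-(1-\sigma^2R_{s_1-t})I_t\le-a(\ell)I_t .
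\]
Since $J_{s_1}=0$, this gives $\bbE[I([t,s_1])\mid\cF_{t-1}]\le J_{t-1}/a(\ell)$. Now $I(B)^2\le2\sum_{t\in B}I_t\,I([t,s_1])$, and $I_t$ is $\cF_{t-1}$-measurable. By Cauchy--Schwarz we obtain
\begin{equation}\label{eq:garsia}
a(\ell)\,\|\chi^2I(B)\|_2\le2\Big\|\max_{s_0\le t<s_1}\chi^2J_t\Big\|_2 .
\end{equation}

\smallskip\noindent\textbf{Step 3.}
For $s_0\le t<s_1$,
\[
\chi^2J_t\le2\chi^2X_s(B)+2\sum_{i:\,2^i\le\ell}\cM^{(i)}\big(B\cap(t+D_i)\big).
\]
Cut $B$ into at most $2\ell/2^i$ consecutive pieces of length $2^i$, the last one possibly shorter. The interval $t+D_i$ meets at most two pieces. Bound the maximum over pieces by the root of the sum of squares. By \eqref{eq:Mi}, the maximum over $t$ of the $i$-th term then has $L^2$ norm at most
\[
C(\ell/2^i)^{1/2}\,2^i\,\gamma\Lambda\,2^{-i/4}=C\gamma\Lambda\,\ell^{1/2}2^{i/4}.
\]
The sum over $i$ is at most $C\gamma\Lambda\ell^{3/4}$. With \eqref{eq:garsia}, this shows $\Lambda\le4H+C\gamma\Lambda$. Hence $\Lambda\le8H$ if $\gamma_*$ is small, which proves \eqref{eq:keya}.

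Finally, \eqref{eq:Mi} gives $\|\cM_{s'}(n)\|_2\le C\gamma H\min\{n-s',2^k\}^{-1/4}$ for $n>s'$. Summing over $n\in B$ proves \eqref{eq:keyb}.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{Loss of memory}

For pinning we need an averaged smoothness property of $q_n$.

\begin{lemma}\label{lem:renewal}
For the pinning model and $1\le m<2^{j-1}$,
\[
\sum_{n\in D_j}(q_{n-m}-q_n)^2\le Cr_{j-1}(m/2^j)^{1/2}.
\]
\end{lemma}

\begin{proof}
The sum is at most $2r_{j-1}$, so we may assume that $T=2^j$ is large. Put $q_0=1$, $Q(x)=\sum_{0\le n\le x}q_n$ and $F(z)=\E z^{\tau_1}$, so that $\sum_nq_nz^n=(1-F(z))^{-1}$. By Karamata's theorems \cite[Chapter 1]{BGT}, $Q$ is regularly varying with index $1/2$ and $Q(T)^2/T\asymp r_{j-1}$. Moreover $\P(\tau_1>x)$ is regularly varying with index $-1/2$, and for large $x$
\[
1-F(e^{-1/x})\asymp x^{-1}\E[\tau_1\wedge x]\asymp x^{-2}\E[\tau_1^2;\tau_1\le x]\asymp1/Q(x).
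\]
Let $z=e^{-1/T+i\varphi}$ with $0<|\varphi|\le\pi$. Then
\[
\operatorname{Re}(1-F(z))\ge\max\big\{1-F(|z|),\ \tfrac12\E[1-\cos\varphi\tau_1]\big\}\ge\frac c{Q(T\wedge|\varphi|^{-1})}.
\]
For $\varphi$ away from $0$ we used aperiodicity, which holds because $q_n>0$ for large $n$. Potter's bounds give $|1-F(z)|^{-1}\le CQ(T)(T|\varphi|)^{-3/8}$. Also $|zF'(z)|\le C\E[\tau_1\wedge T]\le CT/Q(T)$.

The sequence $f(n)=nq_ne^{-n/T}\ind_{n\ge1}$ has Fourier transform $zF'(z)(1-F(z))^{-2}$. By Parseval's identity,
\[
\sum_n\big(f(n)-f(n-m)\big)^2\le CT^2Q(T)^2\int_0^\pi\frac{(1\wedge m\varphi)^2}{(T\varphi)^{3/2}}\,d\varphi\le CT^2r_{j-1}(m/T)^{1/2}.
\]
For $n\in D_j$ we have $|q_n-q_{n-m}|\le CT^{-1}|f(n)-f(n-m)|+Cq_{n-m}m/T$, and the lemma follows.
\end{proof}

\begin{lemma}[Step (S1)]\label{lem:memory}
Suppose that $\rho_i\le1$ for all $i\le k$. For $j\ge k+2$ and every interval $B\subset D_j$,
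\begin{gather}
\|\chi_k^2X_{t_{k+1}}(B)\|_2\le Cr_{j-1}(|B|/2^j)^{3/4},\label{eq:mem1}\\
\big\|\chi_k^2\big(X_{t_{k+1}}(D_j)-Z_{t_{k+1}}^2u(D_j)\big)\big\|_{3/2}\le Cr_{j-1}2^{-(j-k)/4}.\label{eq:mem2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, $\|\chi_kZ_{t_{k+1}}\|_4\le C$. Note that $n-t>2^{j-1}$ for $n\in D_j$ and $t\le t_{k+1}$.

\smallskip\noindent\textbf{Directed polymers.}
Here $h_t(n)$ is the convolution of $q_{n-t}$ with a positive measure of mass $Z_t$. So $X_t(n)\le Z_t^2u_{n-t}$, which gives \eqref{eq:mem1}. Let
\[
f_t=\sum_{n\in D_j}\big(Z_t^2u_{n-t}-X_t(n)\big)\ge0,\qquad f_0=0 .
\]
When we apply \eqref{eq:drift}, the terms containing $I_t$ cancel:
\[
\bbE[f_t-f_{t-1}\mid\cF_{t-1}]=Z_{t-1}^2\sum_{n\in D_j}(u_{n-t}-u_{n-t+1})\le Z_{t-1}^2u_{2^{j-1}} .
\]
For $t\in D_i$ we have $\bbE[\chi_i^2Z_{t-1}^2]\le1+\rho_i\le2$. Thus $\phi_i=\bbE[\chi_i^2f_{t_{i+1}}]$ satisfies $\phi_i\le\theta^2\phi_{i-1}+2^{i+1}u_{2^{j-1}}$, with $\phi_{-1}=0$. Since $\theta^2<2$, we get $\phi_k\le Cr_{j-1}2^{k-j}$. Also $\|\chi_k^2f_{t_{k+1}}\|_2\le Cr_{j-1}$, because $f_t\le2r_{j-1}Z_t^2$. By H\"older's inequality,
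\[
\|\chi_k^2f_{t_{k+1}}\|_{3/2}\le Cr_{j-1}2^{-(j-k)/3}.
\]
Since $0\le\sum_{n\in D_j}(u_{n-t}-u_n)\le tu_{2^{j-1}}$, this proves \eqref{eq:mem2}.

\smallskip\noindent\textbf{Pinning.}
Let $\epsilon_t=(h_t(n)-Z_tq_n)_{n\in B}\in\ell^2(B)$. This is a martingale started at $0$, with increments $\xi_th_{t-1}(t)(q_{n-t}-q_n)_{n\in B}$. By \eqref{eq:bdg}, for $i\le k$,
\[
\big\|\chi_i|\epsilon_{t_{i+1}}|\big\|_4\le\theta\big\|\chi_{i-1}|\epsilon_{t_i}|\big\|_4+C\max_{m\le t_{i+1}}\Big(\sum_{n\in B}(q_{n-m}-q_n)^2\Big)^{1/2}.
\]
By Lemma~\ref{lem:renewal}, the last sum is at most
\[
Cr_{j-1}\min\big\{|B|/2^j,\ (m/2^j)^{1/2}\big\}\le Cr_{j-1}(|B|/2^j)^{3/4}(m/2^j)^{1/8}.
\]
Since $\theta<2^{1/16}$, iteration gives $\|\chi_k|\epsilon_{t_{k+1}}|\|_4^2\le Cr_{j-1}(|B|/2^j)^{3/4}$. For $B=D_j$, using Lemma~\ref{lem:renewal} directly, it gives the bound $Cr_{j-1}2^{-(j-k)/2}$. Both claims now follow from
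\[
|X_t(B)-Z_t^2u(B)|\le2Z_t\,u(B)^{1/2}|\epsilon_t|+|\epsilon_t|^2,\qquad u(B)\le2r_{j-1}|B|/2^j .\qedhere
\]
\end{proof}

\subsection{Induction on scales}

Fix $N$ with $\Delta:=\Delta_N\le c_0$, and let $2^K\le N<2^{K+1}$. We have $\gamma_k\le\Delta^{2/3}$ and $a_k\ge a_{k+1}\ge(1-\gamma_k)a_k$ for $k\le K$. For small $c_0$, it follows that $a_{k+1}\ge2^{-1/16}a_k>0$. In particular $\sigma^2R_N<1$. Define
\[
\bar\gamma_k=\max_{0\le j\le K}2^{-|j-k|/16}\gamma_j,\qquad w_k=\bar\gamma_ka_k\qquad(0\le k\le K).
\]
Then, for $j,k\le K$,
\begin{equation}\label{eq:w}
\sigma^2r_j\le w_j\le2^{|j-k|/8}w_k,\qquad\bar\gamma_k\le\Delta^{2/3},\qquad\sum_k\bar\gamma_k^{3/2}\le C\Delta .
\end{equation}

\begin{lemma}[Step (S2)]\label{lem:scales}
If $c_0$ is small, then for all $k\le K$ we have $\rho_k\le C\bar\gamma_k\le1$ and
\[
H_k:=\sigma^2\max_{B\subset D_k}(2^k/|B|)^{3/4}\,\|\chi_{k-1}^2X_{t_k}(B)\|_2\le Cw_k .
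\]
\end{lemma}

\begin{proof}
We prove $H_k\le C_1w_k$ by induction, starting from $H_0=\sigma^2u_1\le w_0$. Assume the bound up to index $k$. Apply Proposition~\ref{prop:key} with $s=t_k$, $\chi=\chi_k$ and $H=\theta^2\sigma^{-2}2^{-3k/4}H_k$. By \eqref{eq:keya}, $\rho_k\le CH_k/a_k\le CC_1\bar\gamma_k$.

Let $k<K$ and $B\subset D_{k+1}$. Then $\|\chi_k^2X_{t_k}(B)\|_2\le Cr_k(|B|/2^k)^{3/4}$. For $k\ge1$ this is \eqref{eq:mem1} with indices $k-1$ and $j=k+1$, and for $k=0$ it is clear. Together with \eqref{eq:keyb}, we get
\[
H_{k+1}\le C\sigma^2r_k+C\Delta^{2/3}H_k\le C_2(1+c_0^{2/3}C_1)w_{k+1},
\]
where $C_2\ge1$ does not depend on $C_1$. Choose $C_1=2C_2$. Then take $c_0$ so small that $c_0^{2/3}C_1\le1$ and that the bound on $\rho_k$ is at most $1$.
\end{proof}

By \eqref{eq:zeta} and \eqref{eq:w}, we deduce
\begin{equation}\label{eq:good}
\|\hat\zeta_k\|_4^2\le C\bar\gamma_k,\qquad\bbP(G_K^c)\le C\sum_k\bar\gamma_k^2\le C\Delta^{4/3}.
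\end{equation}

\subsection{The quadratic variation}

\begin{lemma}[Step (S3)]\label{lem:qv}
We have $\bbE\big[\,|\sum_{k<K}\hat\zeta_k^2-v_N|\wedge1\big]\le C\Delta^{2/3}$.
\end{lemma}

\begin{proof}
Let $N'=t_{K+1}$ and $\Psi_t=\sigma^2\sum_{t<n\le N'}(X_t(n)-u_nZ_t^2)$, so that $\Psi_0=0$. By \eqref{eq:drift},
\begin{equation}\label{eq:Psi}
\bbE[\Psi_t-\Psi_{t-1}\mid\cF_{t-1}]=\sigma^2u_tZ_{t-1}^2-\alpha_t\,\sigma^2I_t,
\end{equation}
where $\alpha_t=1-\sigma^2R_t+\sigma^2(R_{N'}-R_{N'-t})$. For $t\in D_k$ with $k<K$, \eqref{eq:w} gives
\[
|\alpha_t-a_k|\le\sigma^2r_k+2^{k+1-K}\sigma^2r_K\le C\bar\gamma_ka_k .
\]

Set $e_k=\chi_k^2\Psi_{t_k}/a_k$ and $e_k'=\chi_k^2\Psi_{t_{k+1}}/a_k$. In $\Psi_{t_{k+1}}$, bound the block $D_{k+1}$ by Lemma~\ref{lem:scales}, and the blocks $D_j$ with $k+2\le j\le K$ by \eqref{eq:mem2}. By \eqref{eq:w} the resulting series is geometric, and $\|e_k'\|_{3/2}\le C\bar\gamma_k$. Next,
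\[
e_{k+1}=e_k'\,\ind_{|\zeta_k|\le1/50}\,(1+\zeta_k)^{-2}\,\frac{a_k}{a_{k+1}} .
\]
So $|e_{k+1}-e_k'|\le C|e_k'|(|\hat\zeta_k|+\gamma_k)$. By H\"older's inequality and \eqref{eq:good}, $\|e_{k+1}-e_k'\|_1\le C\bar\gamma_k^{3/2}$.

Write $\bbE_k=\bbE[\,\cdot\mid\cF_{t_k}]$. By \eqref{eq:drift}, $\bbE_k\hat\zeta_k^2=\sigma^2\bbE_k[\chi_k^2I(D_k)]$, and $0\le\bbE_k[\chi_k^2Z_{t-1}^2]-\ind_{G_k}\le\bbE_k\hat\zeta_k^2$ for $t\in D_k$. Also $\sigma^2u(D_k)/a_k=\log(a_k/a_{k+1})+O(\gamma_k^2)$. Multiply \eqref{eq:Psi} by $\chi_k^2/a_k$, sum over $t\in D_k$ and apply $\bbE_k$. This yields
\[
\bbE_k[\hat\zeta_k^2+e_k']=\ind_{G_k}\log\frac{a_k}{a_{k+1}}+e_k+O_{L^1}(\bar\gamma_k^2).
\]
Let $d_k=\hat\zeta_k^2+e_k'-\bbE_k[\hat\zeta_k^2+e_k']$. Summing over $k<K$ and using $e_0=0$,
\[
\sum_{k<K}\hat\zeta_k^2=\sum_{k<K}\ind_{G_k}\log\frac{a_k}{a_{k+1}}-e_K+\sum_{k<K}d_k+O_{L^1}(\Delta).
\]
On $G_K$ the first sum on the right equals $v_{t_K}=v_N+O(\gamma_K)$. We have $\|e_K\|_1\le C\Delta^{2/3}$. The $d_k$ are martingale differences with $\|d_k\|_{3/2}\le C\bar\gamma_k$, so Burkholder's inequality gives $\|\sum d_k\|_{3/2}\le C(\sum\bar\gamma_k^{3/2})^{2/3}\le C\Delta^{2/3}$. We conclude by \eqref{eq:good}.
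\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The sequence $(\hat\zeta_k)_{k\ge0}$ does not depend on $N$, and consists of martingale differences in $L^4$. By Skorokhod's embedding for martingales \cite[Chapter 14]{K02}, on an extension of the space there are a Brownian motion $W$ and stopping times $0=T_0\le T_1\le\cdots$ with
\[
W(T_{k+1})-W(T_k)=\hat\zeta_k,\qquad\bbE(T_{k+1}-T_k)^2\le C\bbE\hat\zeta_k^4 .
\]
By optional stopping, the variables $T_{k+1}-T_k-\hat\zeta_k^2$ are martingale differences. Their sum over $k<K$ has $L^2$ norm at most $C(\sum\bar\gamma_k^2)^{1/2}\le C\Delta^{2/3}$. By Lemma~\ref{lem:qv}, $\bbE[|T_K-v_N|\wedge1]\le C\Delta^{2/3}$. The martingale $\int(\ind_{t\le T_K}-\ind_{t\le v_N})\,dW(t)$ has total bracket $|T_K-v_N|$. Stopping it when the bracket reaches $1$ gives
\[
\bbE\big[|W(T_K)-W(v_N)|\wedge1\big]\le2\,\bbE\big[|T_K-v_N|\wedge1\big]^{1/2}\le C\Delta^{1/3}.
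\]
On $G_K$, a Taylor expansion gives
\[
\log Z_N=W(T_K)-\frac12\sum_{k<K}\hat\zeta_k^2+O\Big(\sum_{k<K}|\hat\zeta_k|^3\Big)+\log\frac{Z_N}{Z_{t_K}} .
\]
The third term has mean $O(\Delta)$. By \eqref{eq:zeta}, $\bbE[\ind_{G_K}(|\log(Z_N/Z_{t_K})|\wedge1)]\le C\Delta^{1/3}$. With Lemma~\ref{lem:qv} and \eqref{eq:good}, this proves \eqref{eq:A}.

For the second moment, replace the constraint in \eqref{eq:M} by $n_1,\dots,n_i\le N$. The sum becomes $e^{v_N}$. The added terms have $(n_1+\dots+n_i)/N>1$, so they total at most
\[
e^{2v_N}\frac{\sigma^2}N\sum_{n\le N}nu_n\le Ce^{2v_N}\sum_{k\le K}2^{k-K}\sigma^2r_k\le C\bar\gamma_K\,e^{v_N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assume (i). Since $r_k\le Cu(D_{k-1})$ for large $k$, we have $\max_{2^k\le N}r_k=o(R_N)$ and $\sum_{2^k\le N}r_k=O(R_N)$. Hence $\Delta_{N'}\to0$ for any $N'\le N$ with $\sigma_N^2R_{N'}\to b^2<1$. If $\hat\beta<1$, take $N'=N$ and apply Theorem~\ref{thm:A}. If $\hat\beta\ge1$, such an $N'$ exists for every $b<1$, because $u_n\le1$ and $\sigma_N\to0$. By Jensen's inequality and uniform integrability,
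\[
\bbE\sqrt{Z_N}\le\bbE\sqrt{Z_{N'}}\to(1-b^2)^{1/8}.
\]
Letting $b\uparrow1$ shows that $Z_N\to0$ in probability.

Conversely, the term $i=2$ of \eqref{eq:M} shows that $e^{v_N}-\bbE Z_N^2\ge\sigma_N^4(R_N-R_{\lfloor N/2\rfloor})^2$. So (ii) forces $R_{\lfloor N/2\rfloor}/R_N\to1$. Since $R_N$ is monotone, (i) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

From now on constants may depend on the model and on $A$, and $\sigma$ is small. The main point is a lower bound on $Z_N$ beyond the range of Theorem~\ref{thm:A}. We erase a small fraction of the disorder and put it back in layers. Comparison with a weaker disorder was used by Clark and Tsai \cite{CT25} to prove positivity of the Stochastic Heat Flow. For Gaussian disorder one could use \cite{LX26} here instead.

The next lemma is a case of the reverse hypercontractivity theorem of Mossel, Oleszkiewicz and Sen \cite{MOS13}. We include its short proof.

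\begin{lemma}\label{lem:rh}
Let $f\ge0$ be a square integrable function of countably many independent variables, with $\bbE f>0$. Let $\mathsf Tf$ be the average of $f$ after each variable is resampled independently with probability $1/2$. Then
\[
\bbE[1/\mathsf Tf]\le(\bbE\sqrt f)^{-2}\le\bbE[f^2]/(\bbE f)^3 .
\]
\end{lemma}

\begin{proof}
The second inequality is H\"older's. For the first, start with one variable, normalize $\bbE f=1$, and put $g=\sqrt f$. Then
\[
\frac1{\mathsf Tf}=\frac2{1+g^2}=1-\frac{g^2-1}2+\frac{(g^2-1)^2}{2(1+g^2)}\le1-\frac{g^2-1}2+(g-1)^2 .
\]
The mean of the right side is $1+2(1-\bbE g)\le(\bbE g)^{-2}$. In other words $\|\mathsf Tf\|_{-1}\ge\|f\|_{1/2}$. This passes to finite products by induction, using the reverse Minkowski inequality $\|\|F\|_{L^{1/2}(x)}\|_{L^{-1}(y)}\ge\|\|F\|_{L^{-1}(y)}\|_{L^{1/2}(x)}$. In general, condition on the first $n$ variables and let $n\to\infty$, using Fatou's lemma and Jensen's inequality.
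\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Hypothesis~\ref{hyp}, $nu_n\asymp n\bar u_n\asymp\sr$ for $\sqrt L\le n\le L^A$. Recall that $R_{L-1}<\sigma^{-2}\le R_L$. In particular $\sr\log L\le C\sigma^{-2}$.

\smallskip\noindent\textbf{Step 1: below the window.}
Let $K_L=\lfloor\log_2L\rfloor$, and let $k<K_L$ be large. Each block $D_j$ with $k\le j<\min\{2k,K_L\}$ contributes at least $cr_k$ to $R_{L-1}-R_{t_k}\le a_k/\sigma^2$. Hence
\[
\gamma_k\le\frac C{\min\{k,K_L-k\}} .
\]
For fixed $k$, $\gamma_k\to0$ as $\sigma\to0$. Therefore, for small $\varepsilon$,
\begin{equation}\label{eq:Deps}
\limsup_{\sigma\to0}\Delta_{\lfloor\varepsilon L\rfloor}\le C(\log\tfrac1\varepsilon)^{-1/2}.
\end{equation}
For small $\varepsilon$ and $N\le\varepsilon L$ we also have $1-\sigma^2R_N\ge\sigma^2\sr$, so that $\bar v_N=v_N$. Theorem~\ref{thm:A} now gives the last assertion of the theorem.

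\smallskip\noindent\textbf{Step 2: reduction.}
Fix $\eta>0$. Choose $\varepsilon$ so small that, for $N\le\varepsilon L$, the error in Theorem~\ref{thm:A} exceeds $1$ with probability at most $\eta$. Let $\varepsilon L/2<2^K\le\varepsilon L$ and $n_0=t_K$. By \eqref{eq:good} we may also assume $\bbP(G_K^c)\le\eta$.

It remains to treat $N>\varepsilon L$. Since $\sigma^2\sr\le a_K\le C_\eta\sigma^2\sr$, we have $|\bar v_N-v_{n_0}|\le C_\eta$. Put $Y=Z_N/Z_{n_0}$ and $T=1\vee(N/L)$. As $\bbE Y=1$, it suffices to show that $\log Y\ge-C_\eta T$ with probability at least $1-4\eta$.

Let $\Xi=X_{n_0}((n_0,N])/Z_{n_0}^2$. Use Lemma~\ref{lem:scales} on $D_K$, and \eqref{eq:mem1} on the later blocks. This gives $\bbE[\ind_{G_K}\Xi]\le C_\eta\sr(1+\log T)$. So, with probability at least $1-2\eta$ and a larger constant,
\begin{equation}\label{eq:Xi}
\Xi\le C_\eta\sr(1+\log T).
\end{equation}
From now on we condition on $\cF_{n_0}$ and assume \eqref{eq:Xi}.

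\smallskip\noindent\textbf{Step 3: second moments.}
Replace the disorder after time $n_0$ by any centered i.i.d.\ field of variance $s$, and let $\Phi(s)$ be the resulting second moment of $Y$. Iterating \eqref{eq:rec} gives $\Phi(s)\le1+\Xi\,sM_s(N)$. For any $n\ge1$ we have $\sum_mu_me^{-m/n}\le R_n+n\bar u_n$. By \eqref{eq:M},
\begin{equation}\label{eq:laplace}
sM_s(N)\le\frac{e^{N/n}}{1/s-R_n-n\bar u_n}
\end{equation}
whenever the denominator is positive. By Hypothesis~\ref{hyp},
\[
R_n+n\bar u_n-\sigma^{-2}\le
\begin{cases}
C_1\sr\,(1+\log(n/L))&\text{if }L\le n\le L^A,\\
\sr\,(C-c\log\Gamma)&\text{if }n=\lfloor L/\Gamma\rfloor,\ \Gamma\ge2\text{ fixed}.
\end{cases}
\]
Define $s(x)$ by $1/s(x)=\sigma^{-2}+x\sr$. Taking $n=N\vee L$ in \eqref{eq:laplace} gives
\begin{equation}\label{eq:Phi1}
\Phi(s(x))-1\le C_\eta\frac{1+\log T}x\qquad\text{for }x\ge2C_1(1+\log T).
\end{equation}
Let $\varrho>0$ be a constant. For $x\ge2C_1+2$ take $n=\min\{N\vee L,\lfloor Le^{x/(2C_1)-1}\rfloor\}$. For $-3\varrho\le x<2C_1+2$ take $n=\lfloor L/\Gamma\rfloor$, with $\Gamma=\Gamma(\varrho)$ large. In both cases the denominator in \eqref{eq:laplace} is at least $\sr$, so
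\begin{equation}\label{eq:Phi2}
\log\Phi(s(x))\le C_{\eta,\varrho}\big(1+\log T+Te^{-x/(2C_1)}\big)\qquad\text{for }x\ge-3\varrho .
\end{equation}
Let $J=\lceil(1+\log T)/4\rceil$ and $s_j=s(j\varrho)$. Fix $\varrho=\varrho(\eta)$ so large that $e^{-\varrho/(2C_1)}\le1/6$ and, by \eqref{eq:Phi1}, $\Phi(s_J)-1\le\eta/4$. Since $J\sr\le C\sr\log L\le C\sigma^{-2}$, we have $s_J\ge c_\eta\sigma^2$.

\smallskip\noindent\textbf{Step 4: layers.}
Let $\psi$ equal $0$ on $(-1,-\frac12)$, $1$ on $[-\frac12,0]$, and a constant $p$ on $(0,\infty)$, chosen so that $\bbE[\xi\psi(\xi)]=0$. By \eqref{eq:xi} and H\"older's inequality,
\[
\bbE[|\xi|;\xi<-\tfrac12]\le8\kappa\sigma^4,\qquad\bbE[\xi^2;\xi<-\tfrac12]\le4\kappa\sigma^4,\qquad\bbE\xi_+\ge\frac\sigma{2\sqrt\kappa}.
\]
Hence $1-C\sigma^3\le p\le1$, and $\sigma_0^2:=\bbE[\xi^2\psi(\xi)]\ge\sigma^2-C\sigma^4\ge\sigma^2-s_J$.

Independently at each site after time $n_0$, assign the label $j\in\{0,\dots,J-1\}$ with conditional probability $\psi(\xi)(s_j-s_{j+1})/\sigma_0^2$, and no label otherwise. Let $Y_j$ be obtained from $Y$ by setting $\xi=0$ at the sites with label less than $j$. Let $\hat Y_j$ be obtained from $Y_j$ by doubling $\xi$ at the sites with label $j$. The corresponding fields are i.i.d., centered and at least $-1$. Their variances are $s_j$ and
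\[
s_j+3(s_j-s_{j+1})\le s((j-3)\varrho).
\]

Condition on all labels, and on the disorder at the sites not labeled $j$. The variables labeled $j$ are then independent and centered. Since $\hat Y_j\ge0$ is multilinear in them, $\mathsf T\hat Y_j=Y_j$, and the conditional mean of $\hat Y_j$ is $Y_{j+1}$. Lemma~\ref{lem:rh} therefore gives
\[
\bbE\big[Y_{j+1}^3/Y_j\big]\le\Phi\big(s((j-3)\varrho)\big).
\]
Apply Markov's inequality at level $\eta2^{-j-1}$, and use \eqref{eq:Phi2} and $j\le C(1+\log T)$. With probability at least $1-\eta$, for all $j<J$,
\[
\log(1/Y_j)\le3\log(1/Y_{j+1})+C_\eta(1+\log T+T6^{-j}).
\]
By Chebyshev's inequality, $Y_J\ge1/2$ with probability at least $1-\eta$. Since $Y_0=Y$ and $3^J\le C\sqrt T$, iteration gives $\log(1/Y)\le C_\eta T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}

By \cite[Theorem B]{D97}, $q_n\sim c'n^{-1/2}$. So Hypothesis~\ref{hyp} holds, $r_k\asymp\sr\asymp1$, and $\bar v_L=\log\sigma^{-2}+O(1)$. By Theorem~\ref{thm:B} at length $L$, it suffices to prove
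\begin{equation}\label{eq:goal}
\log(Z_N/Z_L)=-\tfrac12\log(N/L)+O_\bbP(1)\qquad(N\ge L).
\end{equation}

The \emph{age} at time $s$ is $s-\max(\tau\cap[0,s])$. It is a Markov chain. We have $\P(\tau_1>i)\asymp(i+1)^{-1/2}$. Given age $i$ at time $s$, the next renewal occurs at $s+n$ with probability
\begin{equation}\label{eq:age}
\frac{\P(\tau_1=i+n)}{\P(\tau_1>i)}\le\frac{C(i+1)^{1/2}}{(i+n)^{3/2}}\le\frac Cn .
\end{equation}
Distinguishing whether the next renewal occurs before or after $s+n/2$, we deduce that $s+n\in\tau$ has conditional probability at most $Cn^{-1/2}$, whatever the age.

\subsection{Lower bound}

Fix $\delta\in(0,\frac14)$. Let $Z_L'$ be the contribution to $Z_L$ of paths with age at most $\delta L$ at time $L$. By the last observation,
\[
\bbE[Z_L'\mid\cF_{\lfloor L/2\rfloor}]\le CL^{-1/2}\sum_{i\le\delta L}\P(\tau_1>i)\,Z_{\lfloor L/2\rfloor}\le C\sqrt\delta\,Z_{\lfloor L/2\rfloor}.
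\]
Theorem~\ref{thm:B} shows that $\log(Z_L/Z_{\lfloor L/2\rfloor})=O_\bbP(1)$. So $Z_L'\le Z_L/2$ with probability as close to $1$ as we wish, if $\delta$ is small. A path with age in $(\delta L,L]$ avoids $(L,N]$ with probability at least $c\sqrt{\delta L/N}$. Hence $Z_N\ge c\sqrt{\delta L/N}\,(Z_L-Z_L')$, which is the lower bound in \eqref{eq:goal}.

\subsection{A change of measure on one block}

The upper bound follows the scheme of fractional moments, change of measure and coarse-graining from \cite{T09,GLT10,BL18}. To lose only a constant, we need blocks of length $O(L)$. As in \cite{BCT25}, the test statistic is built from partition functions on sub-blocks.

Write $\P_z$ for the law of $\tau$ started at $z$, with $z\in\tau$. Given $\tau$, let $\hat\bbP_\tau$ be the product law under which $\xi_n$ is tilted by $1+\xi_n$ for each $n\in\tau$.

\begin{lemma}\label{lem:block}
For each $\eta\in(0,\frac12)$ there is an integer $T$ such that the following holds for small $\sigma$, with $\ell=TL$. There is an event $\cA$, depending on $\xi_1,\dots,\xi_\ell$, such that $\bbP(\cA)\le\eta^3$ and $\E_z[\hat\bbP_\tau(\cA^c)]\le\eta$ for all $1\le z\le(1-\eta)\ell$.
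\end{lemma}

\begin{proof}
We take $T=m\Gamma$, with integers $\Gamma$ and $m$ chosen below. Let $\ell_0=\Gamma L$, and consider the cells $\mathcal C_b=((b-1)\ell_0,b\ell_0]$. For $y\in\mathcal C_{b-2}$ put
\[
Z_b^y=\E_y\Big[\prod_{n\in\tau\cap\mathcal C_b}(1+\xi_n)\Big].
\]
Let $Z_b^*$ be this variable for $y=(b-2)\ell_0$, and let $V$ be its variance.

\smallskip\noindent\textbf{Step 1: moments in one cell.}
For $y,y'\in\mathcal C_{b-2}$,
\[
\Cov(Z_b^y,Z_b^{y'})=\sigma^2\sum_{n\in\mathcal C_b}q_{n-y}q_{n-y'}M_{\sigma^2}(b\ell_0-n).
\]
Here $q_{n-y}\asymp\ell_0^{-1/2}$, so all these covariances are comparable to $V$, uniformly in $\Gamma$.

The law $u_n/R_L$ on $[1,L]$ has mean at most $CL\sigma^2$, and $\sigma^2R_L\ge1$. By Markov's inequality, each term $i\le c\Gamma/\sigma^2$ in the series \eqref{eq:M} for $M_{\sigma^2}(\lfloor\ell_0/2\rfloor)$ is at least $1/2$. Thus $V\ge c\Gamma$.

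We also claim that $\|Z_b^y\|_4\le C_\Gamma$. This variable is produced by \eqref{eq:rec} from the initial data $h_s(n)=q_{n-y}$ at time $s=(b-1)\ell_0$. By \eqref{eq:Deps} we can choose $2^k\asymp L$ with $\max_{j\le k}\gamma_j\le\gamma_*$. Initially $\|X_s(B)\|_2\le H|B|^{3/4}$ with $H=CL^{-3/4}$, for all later intervals $B$ with $|B|\le2^k$. By \eqref{eq:keyb}, this property persists after each time step of length $2^k$, with $H$ multiplied by a constant. The cell is covered by $O(\Gamma)$ steps. So \eqref{eq:keya} gives $\sigma^2\|I(\mathcal C_b)\|_2\le C_\Gamma\sigma^2/a_k\le C_\Gamma$, and the claim follows from \eqref{eq:bdg}.

Set $U_b=Z_b^*\wedge\Theta$. Since $(Z_b^*-\Theta)_+\le(Z_b^*)^2/\Theta$, we can choose $\Theta=\Theta(\Gamma)$ so large that
\begin{equation}\label{eq:cov}
\Cov(Z_b^y,U_b)\ge c_1V\qquad\text{for all }y\in\mathcal C_{b-2},
\end{equation}
where $c_1>0$ does not depend on $\Gamma$.

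\smallskip\noindent\textbf{Step 2: the event.}
The variables $U_1,\dots,U_m$ are independent, with variance at most $V$. Let $\lambda=\eta^{-3/2}$ and
\[
\cA=\Big\{\sum_{b=1}^m(U_b-\bbE U_b)>\lambda\sqrt{mV}\Big\}.
\]
Then $\bbP(\cA)\le\eta^3$. Let $\cN$ be the number of cells among the first $m$ that $\tau$ visits. Under $\hat\bbP_\tau$ the $U_b$ remain independent, and their sum has variance at most $mV+\Theta^2\cN$. The shifts $s_b=\hat\bbE_\tau U_b-\bbE U_b$ lie in $[0,\Theta]$, by the Harris inequality. By Chebyshev's inequality, $\hat\bbP_\tau(\cA^c)\le2\eta^3\le\eta/2$ as soon as
\begin{equation}\label{eq:typ}
\Theta^2\cN\le mV\qquad\text{and}\qquad\sum_bs_b\ge2\lambda\sqrt{mV}.
\end{equation}
It remains to show that \eqref{eq:typ} has $\P_z$-probability at least $1-\eta/2$.

\smallskip\noindent\textbf{Step 3: typical paths.}
The $j$-th cell after that of $z$ is visited with probability at most $Cj^{-1/2}$. Indeed, a visit produces on average at least $c\sqrt{\ell_0}$ renewals in that cell and the next, while the mean number of such renewals is at most $C\sqrt{\ell_0/j}$. So $\E_z\cN\le C\sqrt m$.

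By \eqref{eq:age}, each gap between the indices of successive visited cells exceeds $x$ with probability at most $Cx^{-1/2}$. Truncated at $m$, it has mean at most $C\sqrt m$. If $\cN\le j$, the first $j$ truncated gaps add up to at least $\eta m$. Therefore $\P_z(\cN\le\delta\sqrt m)\le C\delta/\eta$. Fix $\delta$ so that this is at most $\eta/4$.

For $3\le b\le m$, if $\mathcal C_{b-2}$ is visited, let $y_b$ be the first renewal in it and put $d_b=s_b-\Cov(Z_b^{y_b},U_b)$. Otherwise put $d_b=0$. Since $\E_y[s_b]=\Cov(Z_b^y,U_b)$, the variable $d_b$ has mean zero given the path up to the end of $\mathcal C_{b-3}$. It is determined by the path up to the end of $\mathcal C_b$, and $|d_b|\le\Theta$. Hence
\[
\E_z\Big(\sum_bd_b\Big)^2\le5\Theta^2\,\E_z\cN\le C\Theta^2\sqrt m .
\]
By \eqref{eq:cov}, $\sum_bs_b\ge c_1V(\cN-2)-|\sum_bd_b|$.

Choose $\Gamma$ so that $V\ge1$ and $c_1\delta\sqrt V\ge8\lambda$. This fixes $\Theta$. Then choose $m$ so large that $\delta\sqrt m\ge4$ and that, with probability at least $1-\eta/4$, both $\Theta^2\cN\le mV$ and $|\sum d_b|\le c_1\delta V\sqrt m/4$. If also $\cN>\delta\sqrt m$, then $\sum_bs_b\ge c_1\delta V\sqrt m/4$, and \eqref{eq:typ} holds.
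\end{proof}

\subsection{Upper bound}

Fix a small $\eta$, and take $\ell$ from Lemma~\ref{lem:block}. We show that
\begin{equation}\label{eq:frac}
\bbE\big[(Z_N/Z_L)^{3/4}\mid\cF_L\big]\le C(J+1)^{-3/8},\qquad J=\lfloor(N-L)/\ell\rfloor .
\end{equation}
Since $J+1\ge N/(2\ell)$, the upper bound in \eqref{eq:goal} follows by Markov's inequality. As $Z_n^{3/4}$ is a supermartingale, we may assume $N=L+J\ell$.

Condition on $\cF_L$, and let $\mu$ be the path law tilted by the disorder up to time $L$. Under $\mu$ the age at time $L$ is at most $\ell$, and the age evolves freely afterwards. Divide $(L,N]$ into $J$ blocks of length $\ell$. For $\cI=\{i_1<\dots<i_k\}\subset\{1,\dots,J\}$, let $Y_\cI$ be the contribution to $Z_N/Z_L$ of the paths that visit exactly the blocks in $\cI$. Put
\[
i_0=0,\qquad i_{k+1}=J+1,\qquad n_j=i_j-i_{j-1}.
\]
Let $g_i$ equal $\eta$ if the translate of $\cA$ to block $i$ occurs, and $1$ otherwise. Then $\bbE g_i^{-3}\le2$, and H\"older's inequality gives
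\[
\bbE Y_\cI^{3/4}\le2^{k/4}\,\bbE\Big[Y_\cI\prod_{i\in\cI}g_i\Big]^{3/4}
=2^{k/4}\,\mu\Big[\prod_{i\in\cI}\hat\bbE_\tau g_i\,;\ \text{the visited blocks are }\cI\Big]^{3/4}.
\]

Condition on the path up to the end of block $i_{j-1}$, where the age is at most $\ell$. By \eqref{eq:age}, the next renewal falls in block $i_j$ with probability at most $Cn_j^{-3/2}$. It falls in the last fraction $\eta$ of that block with probability at most $C\eta n_j^{-3/2}$. If it falls earlier in the block, the conditional mean of $\hat\bbE_\tau g_{i_j}\le1$ is at most $2\eta$, by Lemma~\ref{lem:block}. So each visited block contributes a factor at most $C\eta n_j^{-3/2}$. Avoiding all blocks after $i_k$ has conditional probability at most $Cn_{k+1}^{-1/2}$. These constants do not depend on $\eta$. By subadditivity of $x\mapsto x^{3/4}$, the left side of \eqref{eq:frac} is at most
\[
C\sum_{k\ge0}(C\eta^{3/4})^k\sum_{n_1+\dots+n_{k+1}=J+1}n_1^{-9/8}\cdots n_k^{-9/8}\,n_{k+1}^{-3/8}.
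\]
In the inner sum, some $n_j$ is at least $(J+1)/(k+1)$. The terms with $j=k+1$ total at most $C^k(\frac{k+1}{J+1})^{3/8}$. For each $j\le k$, the terms total at most $C^k(\frac{k+1}{J+1})^{9/8}(J+1)^{5/8}$. So the inner sum is at most $C^{k+1}(J+1)^{-3/8}$. For small $\eta$ the series in $k$ converges. This proves \eqref{eq:frac}, and with it Theorem~\ref{thm:C}.\qed

\end{document}
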